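\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,enumerate,a4wide,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\ff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\pp}{\mathbf p}
\newcommand{\ww}{\mathbf w}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{remarks}[theorem]{Remarks}
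\newproof{proof}{Proof}
\newproof{proofoverlaps}{Proof of Proposition \ref{p:overlaps}}
\newproof{proofmain}{Proof of Theorem \ref{t:main}}
\newproof{proofthreshold}{Proof of Theorem \ref{t:threshold}}
\newproof{proofbinary}{Proof of Theorem \ref{t:binary}}
\newproof{proofsharp}{Proof of Theorem \ref{t:sharp}}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Bases in which some numbers have many expansions of small entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a finite set of real digits. We prove that in almost every base $q>1$ the expansion map is boundedly finite-to-one on every subshift over $D$ of entropy less than $\log q$. For a subshift of entropy $h$ the exceptional bases $q\ge p$ form a set of Hausdorff dimension at most $h/\log p$, and this bound is sharp. No transversality or separation is assumed. In particular, for arbitrary translations and almost every contraction ratio, the points of a homogeneous self-similar set on the line of similarity dimension less than one have a bounded number of codings. For the digits $0,1$ we deduce that in almost every base a number has either boundedly many expansions or a universal expansion. Finally, we show that the number of expansions cannot be bounded in terms of the entropy, contrary to what a count of equations predicts.
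\end{abstract}
\end{frontmatter}

\section{Introduction}\label{s1}

Fix a finite \emph{alphabet} $D\subset\R$ and a base $q>1$. A sequence $(c_i)\in D^\infty$ is a \emph{$q$-expansion} of $x$ if
\begin{equation*}
x=((c_i))_q:=\sum_{i=1}^\infty\frac{c_i}{q^i}.
\end{equation*}
Our subject is the number of expansions that a single number can have in a typical base.

The classical case is $D=\{0,1\}$ and $1<q<2$, where every point of $I_q:=[0,1/(q-1)]$ has an expansion. Sidorov \cite{Sid03} showed that almost every point has a continuum of them, but Erd\H os, Horv\'ath and Jo\'o \cite{EHJ,EJ} had found that every finite or countable cardinality occurs in suitable bases. Let $\cU_q$ be the set of numbers with a unique expansion, and for $k=2,3,\ldots,\aleph_0$ let $\cB_k$ be the set of bases in which some number has exactly $k$ expansions. Sidorov \cite{Sid09} proved that $\cB_k$ contains an interval for each finite $k$ (see \cite{BB} for explicit intervals), and he asked whether $\cB_{\aleph_0}$ does. In the other direction, Komornik and Kong \cite{KK} proved that
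\begin{equation}\label{e:KK}
\lim_{\delta\to0}\dim_H\big(\cB_2\cap(q-\delta,q+\delta)\big)\le2\dim_H\cU_q,\qquad q\in\cB_2.
\end{equation}
Baker and Zou \cite{BZ} showed that for almost every $q$ and each finite $k\ge2$ the numbers with exactly $k$ expansions form a set of dimension at most $\max\{0,2\dim_H\cU_q-1\}$. Both results use one pair of expansions, and they do not limit the number of expansions when $\dim_H\cU_q>1/2$.

The same barrier is met when $q>\#D$. The numbers having an expansion then form a self-similar set $\Lambda_q$ of similarity dimension $s=\log\#D/\log q<1$, and expansions are called \emph{codings}. If $s<1/2$, codings are unique for almost every $q$. For larger $s$ overlaps may persist: for the digits $0,1,3$ of \cite{PS} the open set condition fails for almost every $q\in(3,4)$ \cite{PSS}. Shmerkin's theorem \cite{Shm} implies that under exponential separation the codings of each point form a set of dimension zero, but Simon and Xiao \cite{SX} gave an exponentially separated example in which such a set is uncountable. They also proved that in a transversal family, near any base $q$ where two first-level pieces of $\Lambda_q$ meet, the bases admitting a point with infinitely many codings have dimension at least $\dim_H\Lambda_q$.

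Both problems concern expansions whose entropy is smaller than $\log q$. Let $\sigma$ be the left shift. A \emph{subshift} is a non-empty closed set $\Sigma\subseteq D^\infty$ with $\sigma\Sigma\subseteq\Sigma$. We write $\cL_n(\Sigma)$ for the set of its words of length $n$, and $h(\Sigma)=\lim\frac1n\log\#\cL_n(\Sigma)$ for its entropy. A sequence in $D^\infty$ \emph{ends in $\Sigma$} if one of its shifts belongs to $\Sigma$. Put
\begin{equation*}
N_q(\Sigma):=\sup_{x\in\R}\#\{q\text{-expansions of }x\text{ ending in }\Sigma\}.
\end{equation*}
Our main result is the following.

\begin{theorem}\label{t:main}
Let $D\subset\R$ be finite, let $\Sigma\subseteq D^\infty$ be a subshift, and let $p>1$. For every $\eps>0$ there is an integer $k$ such that
\begin{equation*}
\dim_H\{q\ge p: N_q(\Sigma)\ge k\}\le\frac{h(\Sigma)+\eps}{\log p}.
\end{equation*}
In particular, $\dim_H\{q\ge p:N_q(\Sigma)=\infty\}\le h(\Sigma)/\log p$.
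\end{theorem}

It identifies the exact entropy threshold for finiteness, for all subshifts at once.

\begin{theorem}\label{t:threshold}
Let $D\subset\R$ be finite. For almost every $q>1$ and every subshift $\Sigma\subseteq D^\infty$,
\begin{equation*}
N_q(\Sigma)<\infty\quad\text{if }h(\Sigma)<\log q,\qquad N_q(\Sigma)=\infty\quad\text{if }h(\Sigma)>\log q.
\end{equation*}
\end{theorem}

For $\Sigma=D^\infty$ Theorem \ref{t:main} becomes a statement on self-similar sets.

\begin{corollary}\label{c:selfsimilar}
Let $D\subset\R$ be finite and $p>\#D$. There is an integer $k$ such that for almost every $q\ge p$ each point of $\Lambda_q$ has fewer than $k$ codings. The bases $q\ge p$ in which the number of codings is unbounded form a set of Hausdorff dimension at most $\log\#D/\log p$.
\end{corollary}

\begin{remarks}\mbox{}
\begin{itemize}
\item Corollary \ref{c:selfsimilar} matches the lower bound of Simon and Xiao. At any base where their bound applies and $\dim_H\Lambda_q=s$, the set of bases admitting infinitely many codings has local dimension exactly $s$.
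\item The proof of Theorem \ref{t:threshold} shows that in almost every base, all but countably many expansions of \emph{any} number generate subshifts of entropy at least $\log q$.
\end{itemize}
\end{remarks}

We return to the classical case. An expansion is \emph{universal} if it contains every finite word \cite{EK}; almost every point has one \cite{SidU}. Let $\cB_\infty$ be the set of bases that belong to $\cB_{\aleph_0}$ or to infinitely many $\cB_k$.

\begin{theorem}\label{t:binary}
Let $D=\{0,1\}$.
\begin{enumerate}[\upshape(i)]
\item For almost every $q\in(1,2)$ there is an integer $k(q)$ such that each $x\in I_q$ has either at most $k(q)$ expansions, or a continuum of expansions, one of which is universal.
\item For every $q\in(1,2)$ we have
\begin{equation*}
\lim_{\delta\to0}\dim_H\big(\cB_\infty\cap(q-\delta,q+\delta)\big)\le\dim_H\cU_q.
\end{equation*}
\end{enumerate}
\end{theorem}

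Thus $\cB_{\aleph_0}$ is a null set, and the factor $2$ in \eqref{e:KK} disappears when many expansions are required.

A number with $k$ expansions solves $k-1$ equations. If $h(\Sigma)=s\log q$, one therefore expects that $N_q(\Sigma)\le1/(1-s)$ for almost every $q$. The second part of the next theorem shows that this is false, and that for $s>1/2$ no bound in terms of $s$ and $D$ exists.

\begin{theorem}\label{t:sharp}\mbox{}
\begin{enumerate}[\upshape(i)]
\item There is a subshift $\Sigma$ of entropy $\log2$ with $\dim_H\{q\ge3:N_q(\Sigma)=\infty\}=\log2/\log3$.
\item For every $s>1/2$ there are an integer $m\ge2$ and a finite set $D\subset\Z$ with the following property. For each $k$ some subshift $\Sigma\subseteq D^\infty$ satisfies $h(\Sigma)<s\log m$ and $N_q(\Sigma)\ge k$ for all $q\in(m,m+1)$.
\end{enumerate}
\end{theorem}

To prove Theorem \ref{t:main} we regard $k$ expansions as power series $f_1,\ldots,f_k$ with a common value at $t=1/q$. A long prefix of the differences $f_i-f_j$ nearly determines $t$, so it suffices to count prefixes. Once a prefix is given, the vector of remainders is confined to a line, whose direction is given by the derivatives $f_i'(t)$. We show that many continuations are possible only if these derivatives satisfy many linear relations over $\Q(D,t)$. Each relation produces a series with a double zero, which we use as an additional equation. The continuations that respect all the relations are then counted by an elementary entropy inequality.

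Section \ref{s2} contains two lemmas on power series. In Section \ref{s3} we prove an exact overlaps theorem for ergodic measures in any dimension, and in Section \ref{s4} we obtain two counting estimates. Theorem \ref{t:main} is proved in Section \ref{s5} and the other theorems in Section \ref{s6}. Section \ref{s7} lists some problems that remain.

\section{Power series with integer coefficients}\label{s2}

We write $\ord f$ for the order of vanishing at $0$ of a power series $f(z)$, with $\ord0=\infty$.

Call $t\in(0,1)$ \emph{admissible} if for all positive integers $\rho,m$ there is a constant $C$ with the following property. If $n\ge1$ and $\Delta$ is the determinant of a $\rho\times\rho$ matrix of polynomials of degree less than $n$ with coefficients in $\{0,\pm1\}$, then
\begin{equation}\label{e:admissible}
\ord\Delta<m\quad\Longrightarrow\quad|\Delta(t)|\ge e^{-Cn}.
\end{equation}

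\begin{lemma}\label{l:admissible}
The non-admissible numbers form a set of Hausdorff dimension zero.
\end{lemma}

\begin{proof}
Fix $\rho,m$ and $0<t_1<t_2<t_3<1$. The determinants with $\ord\Delta<m$ are uniformly bounded on $|z|\le t_3$, and their first non-zero coefficient has modulus at least one. By Jensen's formula they have at most $\mu$ zeros in $|z|\le t_2$, where $\mu\ge1$ does not depend on $n$. Divide $\Delta$ by the monic polynomial having these zeros. The quotient $g$ is uniformly bounded on $|z|\le t_3$, has no zeros in $|z|\le t_2$, and satisfies $|g(0)|\ge1$. Harnack's inequality gives $|g|\ge c>0$ on $[0,t_1]$. Hence $\{t\le t_1:|\Delta(t)|<e^{-Cn}\}$ is covered, for large $n$, by $\mu$ intervals of length $O(e^{-Cn/\mu})$.

For each $n$ there are at most $3^{\rho^2n}$ determinants. If $t\le t_1$ is transcendental and no constant works in \eqref{e:admissible}, then for every $C$ it lies in one of these intervals for infinitely many $n$. The set of such $t$ has dimension at most $\mu\rho^2(\log3)/C$ for every $C$. \qed
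\end{proof}

The next lemma is a variant of Cantor's theorem \cite{Cantor} on integer power series of bounded characteristic.

\begin{lemma}\label{l:rational}
Suppose that a non-zero Laurent series $\lambda$ equals both $Q_1/Q_2$ and $u_1/u_2$, where $Q_1,Q_2\in\Z[[z]]$ and $u_1,u_2$ are bounded analytic functions in the unit disc. Then $\lambda\in\Q(z)$.
\end{lemma}

\begin{proof}
Inverting $\lambda$ if necessary and cancelling powers of $z$, we may assume that $Q_2(0)u_2(0)\ne0$. Let $\Delta_n(v_1,v_2)$ be the determinant whose rows are the first $2n$ coefficients of the series $z^iv_1$ and $z^iv_2$, $0\le i<n$. Multiplying $v_1$ and $v_2$ by a series $c$ multiplies it by $c(0)^{2n}$. Hence
\begin{equation*}
\Delta_n(Q_1,Q_2)=Q_2(0)^{2n}\Delta_n(\lambda,1)=\big(Q_2(0)/u_2(0)\big)^{2n}\Delta_n(u_1,u_2).
\end{equation*}
The coefficients of $u_1,u_2$ are square summable. So the columns of $\Delta_n(u_1,u_2)$ have bounded norm, and those of index at least $3n/2$ have norm $o(1)$. Hadamard's inequality gives $|\Delta_n(u_1,u_2)|^{1/n}\to0$, and the integer $\Delta_n(Q_1,Q_2)$ vanishes for large $n$. If $\lambda=\sum\lambda_iz^i$, then $\Delta_n(\lambda,1)=\pm\det(\lambda_{i+j+1})_{0\le i,j<n}$, and Kronecker's criterion applies. \qed
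\end{proof}

\section{Exact overlaps for ergodic measures}\label{s3}

In Sections \ref{s3}--\ref{s5} words and sequences are indexed from $0$. Let $0<t<1$ and $\chi=\log(1/t)$. Let $E$ be a Euclidean space of dimension $d$, and let $A$ be a linear map of $E$ such that $A-t$ is nilpotent. Then
\begin{equation}\label{e:norms}
\|A^n\|=O(n^dt^n),\qquad\|A^{-n}\|=O(n^dt^{-n}),\qquad n\ge1.
\end{equation}
Given a finite alphabet $\cA$ and a map $v:\cA\to E$, we put
\begin{equation*}
\varphi(w):=\sum_{i\ge0}A^iv(w_i)
\end{equation*}
for finite or infinite words $w$. ``Invariant'' will mean $A$-invariant. If $U$ is an invariant subspace, then $E/U$ carries a system of the same kind.

We use $H$ for Shannon entropy and $I$ for mutual information. Fix a partition of $E$ into unit cubes and let $[y]$ be the cube containing $y$. We often use that $H([Z]\mid[Z'])=O(1)$ if $Z-Z'$ is bounded. Implied constants depend only on $(E,A,v)$ unless indicated.

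Let $(a_i)_{i\in\Z}$ be a stationary ergodic process with values in $\cA$, law $\nu$ and entropy $h_\nu$. Write $a_{[b,n)}=a_b\cdots a_{n-1}$ and
\begin{equation*}
X_n=\varphi(a_{[0,n)}),\qquad Y_b=\varphi(a_ba_{b+1}\cdots),\qquad\text{so that}\quad Y_0=X_n+A^nY_n.
\end{equation*}
Let $\cP_b$ be the $\sigma$-algebra generated by the $a_i$ with $i<b$, and let $\cG_b$ be generated by $\cP_b$ and $Y_b$. Then $\cG_{b+1}$ is generated by $\cG_b$ and $a_b$. Define
\begin{equation*}
\kappa:=H(a_0\mid\cG_0),\qquad\alpha:=h_\nu-\kappa,
\end{equation*}
so that $H(a_{[0,n)}\mid\cG_0)=n\kappa$. Let $\kappa(U)$ be the value of $\kappa$ for the system $E/U$. We call the system \emph{reduced} if $\kappa(e)<\kappa+\chi$ for every invariant line $e$.

\begin{proposition}\label{p:overlaps}
If $t$ is admissible and the system is reduced, then
\begin{equation*}
H(a_{[0,n)}\mid X_n)\ge n\kappa-O_\nu(1).
\end{equation*}
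\end{proposition}

In other words, exact overlaps account for all the entropy of the fibres. Results of this type go back to Hochman \cite{Ho14,Ho15}. Jordan and Rapaport \cite{JR} treated ergodic measures on the line under exponential separation, and for self-similar measures on the line no separation is needed \cite{KiKo,OpenAI}. We need arbitrary ergodic measures, arbitrary real translations and Jordan blocks together, so we give a full proof.

The first lemma is a form of the dimension formula of Feng and Hu \cite{FH,Feng}.

\begin{lemma}\label{l:dimension}
Each of $H([A^{-n}Y_0])$, $H([A^{-n}Y_0]\mid\cP_0)$, $H([A^{-n}X_n])$ and $I(a_{[0,n)};Y_0)$ equals $\alpha n+o(n)$.
\end{lemma}

\begin{proof}
Put $Z=[A^{-n}Y_0]$. The difference $A^{-n}Y_0-A^{-n}X_n=Y_n$ is bounded. So the first and third quantities differ by $O(1)$, and
\begin{equation*}
H(Z)-O(1)\le I(a_{[0,n)};Y_0)\le H(a_{[0,n)})-n\kappa=\alpha n+o(n).
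\end{equation*}
In the other direction,
\begin{equation*}
H(Z)\ge H(Z\mid\cP_0)\ge nh_\nu-\sum_{b=0}^{n-1}H(a_b\mid\cP_b,Z).
\end{equation*}
Given $\eps>0$, choose a finite partition $\xi$ of $E$, whose boundaries are null for the law of $Y_0$, with $H(a_0\mid\cP_0,\xi(Y_0))\le\kappa+\eps$. From $\cP_b$ and $Z$ one recovers $Y_b$ up to an error $O(\|A^{n-b}\|)$. By Fano's inequality $H(\xi(Y_b)\mid\cP_b,Z)\le\eps$ when $n-b$ is large, and then $H(a_b\mid\cP_b,Z)\le\kappa+2\eps$. \qed
\end{proof}

If $e$ is a line or $e=0$, let $\pi_e$ be the orthogonal projection onto $e^\perp$. Let $\psi_m(e)$ be the entropy of the conditional law of $[\pi_eA^{-m}Y_0]$ given $\cP_0$. This is a random variable of size $O(m)$. Two lines that are close enough in terms of $m$ give values differing by $O(1)$. Thus, up to a bounded error, the infima below may be taken over countable dense sets of lines.

\begin{lemma}\label{l:projections}
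We have $\E(\alpha m-\psi_m(0))^+=o(m)$. If the system is reduced and $E\ne0$, there is $c>0$ such that
\begin{equation*}
\E\big((\alpha-\chi+c)m-\underline\psi_m\big)^+=o(m),\qquad\text{where}\quad\underline\psi_m:=\inf_{\dim e=1}\psi_m(e).
\end{equation*}
\end{lemma}

\begin{proof}
We claim that for $L\le m$, with $C$ independent of $L,m,e$,
\begin{equation}\label{e:super}
\psi_m(e)\ge\frac1L\sum_{b=0}^{m-L}\Big(\E\big(\psi_L(A^{m-b-L}e)\circ\sigma^b\mid\cP_0\big)-C\Big).
\end{equation}
Work with the conditional law given $\cP_0$. Put $Z=[\pi_eA^{-m}Y_0]$ and $Z_b=[\pi_{e_b}A^{-L}Y_b]$, where $e_b=A^{m-b-L}e$. The variable $Z_b$ takes boundedly many values when $a_{[0,b)}$ and $Z$ are given, and also when $a_{[b,b+L)}$ is given. Hence
\begin{equation*}
I(a_{[b,b+L)};Z\mid a_{[0,b)})\ge H(Z_b\mid a_{[0,b)})-C.
\end{equation*}
The sum of the left sides over any residue class of $b$ modulo $L$ is at most $H(Z)$. This proves \eqref{e:super}. We enlarge $C$ so that it also bounds the change of $\psi_L$ between close lines.

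For $e=0$ the right side of \eqref{e:super}, divided by $m$, tends in $L^1$ to $(\E\psi_L(0)-C)/L$ by the ergodic theorem. This tends to $\alpha$ as $L\to\infty$ by Lemma \ref{l:dimension}, and the first assertion follows.

Let $e_0$ be an invariant line. Lemma \ref{l:dimension} for $E/e_0$ gives $\E\psi_L(e_0)/L\to h_\nu-\kappa(e_0)>\alpha-\chi$. Fix $L$ with $\E\psi_L(e_0)-2C>(\alpha-\chi)L$. For invariant lines $e$ near $e_0$ we may insert $\psi_L(e)\ge\psi_L(e_0)-C$ in \eqref{e:super} and apply the ergodic theorem. The set of invariant lines is compact. Hence the infimum $\psi_m^*$ of $\psi_m(e)$ over invariant lines satisfies $\E\psi^*_m\ge(\alpha-\chi+2c)m$ for some $c>0$ and all large $m$.

Now fix a new $L$ with $\E\psi_L^*-2C\ge(\alpha-\chi+c)L$. The inequality $\psi_L(e)\ge\psi_L^*-C$ holds on a neighborhood $\mathcal O$ of the set of invariant lines. For any line $e=\R u$ we have $A^be\in\mathcal O$ for all but a bounded number of $b\ge0$, uniformly in $e$. Indeed, the coordinates of $u(b)=t^{-b}A^bu$ are polynomials in $b$ of degree less than $d$. If $b$ is far from the roots of all non-zero coordinates, then $(A/t-1)u(b)=u(b+1)-u(b)$ is small compared with $u(b)$, so $\R u(b)\in\mathcal O$. Thus \eqref{e:super} yields
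\begin{equation*}
\underline\psi_m\ge\frac1L\sum_{b=0}^{m-L}\big(\E(\psi_L^*\circ\sigma^b\mid\cP_0)-2C\big)-O_L(1),
\end{equation*}
and we use the ergodic theorem once more. \qed
\end{proof}

The next lemma is the analogue of \cite[Theorem 1.4]{Ho14}.

\begin{lemma}\label{l:fine}
If the system is reduced, then $H([A^{-Mn}X_n]\mid[A^{-n}X_n])=o(n)$ for every integer $M\ge2$.
\end{lemma}

\begin{proof}
We may assume that $E\ne0$. Fix an integer $\ell\ge2$. For $j=n,n+\ell,n+2\ell,\ldots$ put $Q_j=[A^{-j}X_n]$, and let $\cF_j$ be the partition generated by $Q_n,Q_{n+\ell},\ldots,Q_j$. Choose such an index $j\le Mn$ uniformly at random, and then an atom $F$ of $\cF_j$ according to its probability. A subscript $F$ will indicate conditioning on $F$.

Call $(j,F)$ \emph{spread} if two independent copies $\theta,\theta'$ of $X_n$, conditioned on $F$, satisfy
\begin{equation}\label{e:spread}
|A^{-j-\ell}(\theta-\theta')|>1
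\end{equation}
with probability greater than $1/\ell$. The variable $Q_{j+\ell}$ takes $e^{O(\ell)}$ values on $F$, so $H_F(Q_{j+\ell})=O(1)$ if $(j,F)$ is not spread. We will show that the probability of being spread tends to zero as $n\to\infty$. By the chain rule the entropy in the lemma is then $O(Mn/\ell)+o(n)$, which suffices because $\ell$ is arbitrary.

Suppose instead that this probability is at least $\beta>0$ for infinitely many $n$. Fix a large multiple $m$ of $\ell$, and discard the negligible set of indices $j<n+m$. Put $T=A^nY_n=Y_0-X_n$ and
\begin{equation*}
\Phi(j,F):=H_F\big([A^{-j}T]\bigm|[A^{m-j}T]\big).
\end{equation*}
The mean of $\Phi(j,F)$ over $F$ is at most $H([A^{-j}T])-H([A^{m-j}T])+O(1)$. The sum over $j$ telescopes, and Lemma \ref{l:dimension} gives, for large $n$,
\begin{equation}\label{e:upper}
\text{mean of }\Phi\le\alpha m+O(1).
\end{equation}
Write $\cP=\cP_{j-m}$ and note that $F\in\cP$. Given $\cP$, the vector $A^{-j}T$ is a translate of $A^{-m}Y_{j-m}$, and $[A^{m-j}T]$ takes boundedly many values. Hence
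\begin{equation}\label{e:lower1}
\Phi(j,F)\ge\E_F(\psi_m(0)\circ\sigma^{j-m})-O(1).
\end{equation}
We claim that the spread pairs, outside a set of probability $o(1)$, satisfy
\begin{equation}\label{e:lower2}
\Phi(j,F)\ge m\chi+\E_F(\underline\psi_m\circ\sigma^{j-m})-O_\ell(\log m).
\end{equation}
By Lemma \ref{l:projections} these two estimates bound the mean of $\Phi$ from below by $(\alpha+\beta c)m-o(m)$. This contradicts \eqref{e:upper} when $m$ is large, so it remains to prove \eqref{e:lower2}.

Put $N=\lceil1/\|A^m\|\rceil$ and $\delta=1/(4mN)$. Choose a multiple $m'$ of $\ell$ with $2\sqrt d\,\|A^{m'}\|\le\delta$. We have
\begin{align*}
I(X_n;T\mid Q_n)&\le I(a_{[0,n)};a_{[n,\infty)})=H(a_{[0,n)})-nh_\nu=o(n),\\
I(X_n;Y_0\mid Q_n)&\le I(a_{[0,n)};Y_0)-H(Q_n)+O(1)=o(n).
\end{align*}
By the chain rule the mean of $I_F(Q_{j+m'};T)+I_F(Q_{j+m'};Y_0)$ tends to zero. Consider a spread pair for which this sum is small enough in terms of $\delta$ and $\ell$. By Pinsker's inequality there are values $\theta,\theta'$ of $X_n$ on $F$ that satisfy \eqref{e:spread} and have the following property: conditioning further on either of the corresponding values of $Q_{j+m'}$ changes the laws of $T$ and of $Y_0$ by at most $\delta$ in total variation.

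Put $\tau=A^{-j}(\theta-\theta')$, so that $1/\|A^{-\ell}\|\le|\tau|\le\sqrt d$. Couple the two conditioned processes so that their values of $Y_0$ agree with probability at least $1-2\delta$. On that event their values of $A^{-j}T$ differ by $\tau$ up to an error at most $\delta$. Adjusting the two marginals, we obtain a coupling $(\xi,\xi')$ of the law of $A^{-j}T$ on $F$ with itself, in which $|\xi'-\xi-\tau|\le\delta$ with probability at least $1-4\delta$.

For the rest of the proof we condition on $F$. Iterating the coupling gives identically distributed variables $\xi_0=A^{-j}T,\xi_1,\xi_2,\ldots$. Let $\iota$ be uniform on $\{0,\ldots,N-1\}$ and independent of everything else, and put $\zeta=\xi_0+\iota\tau$. Then $\xi_\iota$ has the law of $\xi_0$, and the event $G=\{|\xi_\iota-\zeta|\le1\}$ has probability at least $1-1/m$. Given $\cP$, the vector $A^m\zeta$ lies in a set of bounded diameter. So $[\zeta]$ takes $e^{O(m)}$ values, and on $G$ the cube $[A^m\xi_\iota]$ takes $O(1)$ values. Conditioning on whether $G$ occurs, we find that
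\begin{equation*}
H([\zeta]\mid\cP)\le H([\xi_\iota]\mid[A^m\xi_\iota])+O(1)=\Phi(j,F)+O(1).
\end{equation*}
On the other hand $\pi_e\zeta=\pi_e\xi_0$ for $e=\R\tau$, whence
\begin{equation*}
H([\zeta]\mid\cP)\ge H([\pi_e\xi_0]\mid\cP)+H([\zeta]\mid\cP,\xi_0)-O(1)
\ge\E_F(\underline\psi_m\circ\sigma^{j-m})+\log N-O_\ell(1).
\end{equation*}
Since $\log N\ge m\chi-O(\log m)$ by \eqref{e:norms}, this proves \eqref{e:lower2}. \qed
\end{proof}

We next show that the fibres of $\varphi$ have an algebraic structure. Identify $\cA$ with the standard basis of $\Z^\cA$, and a word $w$ with $\sum w_iz^i$. Then $\varphi$ extends to an additive map $\Z[z]^\cA\to E$ with $\varphi(z\pp)=A\varphi(\pp)$. Put
\begin{equation*}
\ff=\sum_{i\ge0}a_iz^i,\qquad\ff_n=\sum_{0\le i<n}a_iz^i.
\end{equation*}
Let $\cM\subseteq\R((z))^\cA$ be the random subspace spanned over $\R((z))$ by the differences of points in the support of the conditional law of $\ff$ given $\cG_0$.

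\begin{lemma}\label{l:module}
The space $\cM$ is almost surely constant, and it has a basis in $\Z[z]^\cA$.
\end{lemma}

\begin{proof}
By stationarity and the orthogonality of martingale differences, the $\ell^2$ norm of the coefficients satisfies
\begin{equation*}
\E\big\|\E(\ff\mid\cG_{b+1})-\E(\ff\mid\cG_b)\big\|_2^2=\sum_{i\ge0}\E\big|\E(a_0\mid\cG_{b+1-i})-\E(a_0\mid\cG_{b-i})\big|^2\le1.
\end{equation*}
So, almost surely, for every word $w$ of positive conditional probability the series
\begin{equation*}
\mathbf m_w=\E(\ff\mid\cG_0,\ a_{[0,|w|)}=w)-\E(\ff\mid\cG_0)
\end{equation*}
has its entries in the Hardy space $H^2$.

Membership of a vector of power series in $\cM$ is expressed by linear equations, each involving finitely many coefficients. It is therefore preserved by averages and by coefficientwise limits, and the same holds for any other subspace. Each $\mathbf m_w$ is an average of differences of support points. Conversely, each such difference is a limit of series $\mathbf m_w-\mathbf m_{w'}$. Hence $\cM$ has a basis with entries in $H^2$, as well as a basis with entries in $\Z[[z]]$. Every $H^2$ function is a quotient of bounded analytic functions. By Lemma \ref{l:rational} the ratios of the Pl\"ucker coordinates of $\cM$ lie in $\Q(z)$, so $\cM$ has a basis in $\Z[z]^\cA$.

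In particular $\cM$ takes countably many values. Conditioning further on $a_0$ shrinks the support, so $\cM\circ\sigma\subseteq\cM$. By ergodicity each event $\{\cM\subseteq\mathcal N\}$ has probability $0$ or $1$, and $\cM$ is constant. \qed
\end{proof}

The use of determinants below, to pass from very small overlaps to exact ones, is inspired by Rapaport \cite{Rap}.

\begin{proofoverlaps}
Let $\rho=\dim\cM$. If $\rho=0$, then $\kappa=0$, so assume that $\rho\ge1$. Write $\cM=\ker R$ with a polynomial matrix $R$. The series $R\ff$ is $\cG_0$-measurable, and together with a bounded number of final letters of $a_{[0,n)}$ it determines $R\ff_n$. Thus
\begin{equation}\label{e:bounded}
H(R\ff_n\mid\cG_0)=O_\nu(1).
\end{equation}
It suffices to prove that $\varphi$ vanishes on $\cM\cap\Z[z]^\cA$. For then $X_n=\varphi(\ff_n)$ is a function of $R\ff_n$, and
\begin{equation*}
H(a_{[0,n)}\mid X_n)\ge H(a_{[0,n)}\mid\cG_0)-H(X_n\mid\cG_0)\ge n\kappa-O_\nu(1).
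\end{equation*}

By the definition of $\cM$ and countability, there are $c>0$ and words $w_0,\ldots,w_\rho$ of some length $m$ with two properties. First, some $\rho\times\rho$ minor of the vectors $w_i-w_0$ has order less than $m$. Secondly, with probability at least $c$, each $w_i$ has conditional probability at least $c$ given $\cG_0$.

Fix a large $M$ and put $Z=([A^{-Mn}X_n],R\ff_n)$. Lemma \ref{l:fine} and \eqref{e:bounded} give $H(Z\mid\cG_0)=o(n)$. By the chain rule there is $b=b(n)\in[0,n-m]$ with $I(a_{[b,b+m)};Z\mid\cG_b)=o(1)$. By stationarity and Pinsker's inequality, for large $n$ there is a positive probability that all the $w_i$ remain possible values of $a_{[b,b+m)}$ given $\cG_b$ and $Z$. Hence there are words $u_0,\ldots,u_\rho$ of length $n$, with the same first $b$ letters and the same value of $Z$, such that $u_i$ continues with $w_i$.

The vectors $\pp_i=z^{-b}(u_i-u_0)$, $1\le i\le\rho$, belong to $\cM$ and have coefficients in $\{0,\pm1\}$. For large $n$ they satisfy
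\begin{equation*}
|\varphi(\pp_i)|\le\sqrt d\,\|A^{Mn-b}\|\le t^{(M-2)n}.
\end{equation*}
One of their minors $\Delta$ has order less than $m$. So they form a basis of $\cM$, and $|\Delta(t)|\ge e^{-Cn}$ by \eqref{e:admissible}, with $C$ independent of $M$.

Let $\pp\in\cM\cap\Z[z]^\cA$. Cramer's rule gives $\Delta\pp=\sum\Delta_i\pp_i$, and therefore
\begin{equation*}
\Delta(A)\varphi(\pp)=\sum_i\Delta_i(A)\varphi(\pp_i).
\end{equation*}
The polynomials $\Delta,\Delta_i$ are bounded on compact subsets of the unit disc, uniformly in $n$. Hence the matrices $\Delta(A),\Delta_i(A)$ are bounded. As $\Delta(A)-\Delta(t)$ is nilpotent, $\|\Delta(A)^{-1}\|$ is at most a constant times $|\Delta(t)|^{-d}$. Thus $|\varphi(\pp)|$ is at most a constant times $e^{Cdn}t^{(M-2)n}$. Taking $(M-2)\chi>Cd$ and letting $n\to\infty$, we get $\varphi(\pp)=0$. \qed
\end{proofoverlaps}

\section{Counting words}\label{s4}

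Let $(E,A,v)$ be as in Section \ref{s3}, and let $\Omega\subseteq\cA^\infty$ be a subshift. For an invariant subspace $U$ we measure the exact overlaps modulo $U$ by
\begin{equation*}
\eta(U):=\limsup_{n\to\infty}\frac1n\log\max_{y\in E}\#\{w\in\cL_n(\Omega):\varphi(w)\in y+U\}.
\end{equation*}
These numbers control approximate overlaps as well. The proof uses the standard construction behind the relative variational principle \cite{LW}.

\begin{proposition}\label{p:count}
Let $t$ be admissible, let $W$ be an invariant subspace and let $C>0$. Then
\begin{equation*}
\limsup_{n\to\infty}\frac1n\log\max_{y\in E}\#\{w\in\cL_n(\Omega):\dist(A^{-n}\varphi(w)-y,W)\le C\}
\le\sup_{U\supseteq W}\big(\eta(U)-\chi\dim(U/W)\big),
\end{equation*}
where $U$ runs over invariant subspaces.
\end{proposition}

\begin{proof}
Passing to $E/W$, we assume that $W=0$. Let $\gamma$ be the left side. For each $n$ take a set of words attaining the maximum, extend each word to a sequence in $\Omega$, and let $(a_i)$ be uniformly distributed on these sequences.

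Fix $L$ and let $b+L\le n$. Given $a_{[0,b)}$, the cube $Z_b=[A^{-L}\varphi(a_{[b,b+L)})]$ takes $O_C(1)$ values. Hence
\begin{equation*}
H(a_{[0,n)})\le\frac1L\sum_{b=0}^{n-L}H(a_{[b,b+L)}\mid a_{[0,b)})+O(L)
\le\frac1L\sum_{b=0}^{n-L}\big(H(a_{[b,b+L)}\mid Z_b)+O_C(1)\big)+O(L).
\end{equation*}
Average the laws of the first $n$ shifts of $(a_i)$, and take a weak limit $\nu$ along a subsequence realizing $\gamma$. This is a shift-invariant measure on $\Omega$. Conditional entropy is concave and continuous in the law of a block, so
\begin{equation*}
L\gamma\le H_\nu(a_{[0,L)})-H_\nu([A^{-L}X_L])+O_C(1)\qquad\text{for all }L.
\end{equation*}
Divide by $L$ and let $L\to\infty$. The ergodic decomposition, concavity of entropy, Fatou's lemma and Lemma \ref{l:dimension} show that $\gamma$ is at most the mean of $\kappa$ over the ergodic components of $\nu$. Fix a component with $\kappa\ge\gamma$.

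Choose an invariant subspace $U$ of maximal dimension with $\kappa(U)\ge\kappa+\chi\dim U$; the zero subspace satisfies this inequality. Then $E/U$ is reduced, and Proposition \ref{p:overlaps} gives $\eta(U)\ge\kappa(U)\ge\gamma+\chi\dim U$. \qed
\end{proof}

Our second estimate concerns many words of $\Sigma$ tied by linear relations. It resembles the sum-difference inequalities of Katz and Tao \cite{KT}. From now on we write $h=h(\Sigma)$ and $\K=\Q(D)$, and we identify words over $D$ with polynomials in $\K[z]$. If $\cV\subseteq\K(z)^k$ is a subspace and $S\subseteq\{1,\ldots,k\}$, then $\cV_S$ denotes its projection to $\K(z)^S$.

\begin{lemma}\label{l:comb}
Given $\Sigma$, an integer $r_0\ge1$ and $\eps>0$, there is $k$ with the following property. Let $\cV\subseteq\K(z)^k$ be a subspace of dimension at most $r_0+1$ containing $(1,\ldots,1)$, on which no two coordinates agree identically. Then there are a set $S$ with $\#S\ge2$ and an index $i_0\in S$ such that, with $r=\dim\cV_S-1$,
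\begin{equation*}
\#\big\{(u_i-u_{i_0})_{i\in S}:(u_i)\in\cL_n(\Sigma)^S\cap(\mathbf y+\cV_S)\big\}=O(e^{(rh+\eps)n})
\end{equation*}
uniformly in $n$ and $\mathbf y\in\K(z)^S$.
\end{lemma}

The trivial exponent is $(r+1)h$. We need the whole saving of $h$.

\begin{proof}
Choose $L$ and $m$ with
\begin{equation}\label{e:Lm}
\Big(r+\frac1m\Big)\frac{\log\#\cL_L(\Sigma)}L\le rh+\eps\qquad\text{for }1\le r\le r_0.
\end{equation}
Put $B=(\#D)^{4r_0L^2}$ and $k=2B^{r_0m}$. Call a vector \emph{bounded} if its entries are polynomials with coefficients in $D-D$, and write $\ord_S\pp=\min_{i,j\in S}\ord(p_i-p_j)$.

Consider any $S$ with $\#S\ge2$ and any $i_0\in S$. The forms $p_i-p_{i_0}$ on $\cV_S$ have rank $r=\dim\cV_S-1$, and $1\le r\le r_0$. Choose a set $T\subset S$ of $r$ indices for which the determinant of these forms, in a fixed basis, has minimal order. By Cramer's rule all the forms are combinations of the chosen ones with coefficients in $\K[[z]]$. Hence
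\begin{equation}\label{e:T}
\ord_S\pp=\min_{i\in T}\ord(p_i-p_{i_0}),\qquad\pp\in\cV_S.
\end{equation}

We claim that there is $S'\subseteq S$ with $\#S'\ge\#S/B$ such that
\begin{equation}\label{e:delay}
\ord_{S'}\pp\ge\ord_S\pp+L\qquad\text{for every bounded }\pp\in\cV_S.
\end{equation}
To each bounded $\pp\in\cV_S$ with $b=\ord_S\pp<\infty$ attach the vector $(z^{-b}(p_i-p_{i_0})\bmod z^L)_{i\in S}$. By \eqref{e:T} these vectors span a $\K$-space of dimension at most $r_0L$. Select a basis among them, and color $i\in S$ by the list of the $i$th entries of the basis vectors. There are at most $B$ colors, and the largest color class satisfies \eqref{e:delay}.

Starting from $\{1,\ldots,k\}$, apply the claim $r_0m$ times. All the resulting sets have at least two elements, and their ranks do not increase. So there are $m$ consecutive sets $S_1\supseteq\cdots\supseteq S_m$ of the same rank $r$. Take $S=S_1$ and $i_0\in S_m$, and choose $T_j\subset S_j$ as in \eqref{e:T}.

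Let $\cF$ be the set to be counted. Choose one of its elements uniformly, together with a tuple $(u_i)$ representing it. The projection $\cV_S\to\cV_{S_j}$ is injective, so for each $j$ the element is determined by $(u_i-u_{i_0})_{i\in T_j}$. For $b=0,L,2L,\ldots$ let $P_{j,b}$ consist of the coefficients of this vector at the positions before $b$, and $B_{j,b}$ of those at the positions in $[b,b+L)$. Then
\begin{equation*}
\log\#\cF=\sum_{b<n}H(B_{j,b}\mid P_{j,b}),\qquad j=1,\ldots,m.
\end{equation*}
Two representing tuples differ by a bounded vector of $\cV_S$. So by \eqref{e:T} and \eqref{e:delay}, $P_{j,b}$ determines $B_{j',b}$ for all $j'>j$. Therefore
\begin{equation*}
\sum_{j=1}^mH(B_{j,b}\mid P_{j,b})\le H(B_{1,b},\ldots,B_{m,b})\le(mr+1)\log\#\cL_L(\Sigma),
\end{equation*}
because at most $mr+1$ of the words $u_i$ are involved. We sum over $b$, divide by $m$ and use \eqref{e:Lm}. \qed
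\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s5}

Let $\mathcal T$ be the set of admissible $t\le1/p$ that are transcendental over $\K$. Since $\K$ is countable, Lemma \ref{l:admissible} allows us to consider only bases $q$ with $1/q\in\mathcal T$.

We first turn Proposition \ref{p:count} into a bound on sets of bases. Fix a finite alphabet $\cA$ of real vectors, a subshift $\Omega\subseteq\cA^\infty$ and an integer $n_0\ge0$. Identify sequences with vectors of power series in $z$. Let $J$ be a linear differential operator with polynomial coefficients and values in $\R[[z]]^d$, and suppose that
\begin{equation*}
J(z\bg)=A(z)J\bg
\end{equation*}
for a polynomial matrix $A(z)$ such that $A(z)-z$ is nilpotent. Each $t$ then defines a system as in Section \ref{s3}, with $E=\R^d$, $A=A(t)$ and $\varphi(\bg)=(J\bg)(t)$.

\begin{lemma}\label{l:bases}
Let $\gamma\ge0$, and let $\mathcal S$ be the set of pairs $(t,\bg)\in\mathcal T\times\cA^\infty$ such that $\sigma^{n_0}\bg\in\Omega$ and
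\begin{enumerate}[\upshape(a)]
\item $(J\bg)(t)=0$;
\item $\ww=(J\bg)'(t)$ is non-zero and spans an invariant line $W$;
\item $\eta(U)-\chi(\dim U-1)\le\gamma$ for every invariant subspace $U\supseteq W$.
\end{enumerate}
Then the projection of $\mathcal S$ to $\mathcal T$ has Hausdorff dimension at most $\gamma/\log p$.
\end{lemma}

\begin{proof}
Fix $\gamma'>\gamma$ and $(t_*,\bg_*)\in\mathcal S$, and mark the associated objects by a star. Since $\mathcal S$ is second countable, it suffices to find a neighborhood of this point in $\mathcal S$ whose projection has dimension at most $\gamma'/\log p$.

Let $C_0$ bound $|\varphi_*|$ on $\cA^\infty$. By (c) and Proposition \ref{p:count} there is $L$ such that for each $y$ at most $e^{\gamma'L}$ words $u\in\cL_L(\Omega)$ satisfy
\begin{equation}\label{e:tube}
\dist(A_*^{-L}\varphi_*(u)-y,W_*)\le2C_0+1.
\end{equation}
Let $(t,\bg)$ and $(\tilde t,\tilde\bg)$ lie in a small neighborhood of $(t_*,\bg_*)$ in $\mathcal S$, and suppose that $\bg$ and $\tilde\bg$ have the same first $n$ letters. Put $G=J(\sigma^n\tilde\bg-\sigma^n\bg)$ and
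\begin{equation*}
F=J\tilde\bg=J\bg+A(z)^nG.
\end{equation*}
Then $F(\tilde t)=0$, $F(t)=A(t)^nG(t)=O(n^dt^n)$ and $F'(t)=\ww+O(n^dt^n)$. Between $t$ and $\tilde t$ the derivative $F'$ is close to $\ww_*\ne0$, so
\begin{equation}\label{e:close}
|t-\tilde t|=O(n^dt^n).
\end{equation}
Taylor's formula now gives $A(t)^nG(t)=(t-\tilde t)\ww+O(n^{2d}t^{2n})$. Applying $A(t)^{-n}$ and using (b), we obtain
\begin{equation*}
\dist(G(t),W)=O(n^{3d}t^n).
\end{equation*}
The functions $G$ are uniformly bounded and equicontinuous near $t_*$, and $W$ is close to $W_*$. Hence, if the neighborhood is small enough and $n$ is large enough,
\begin{equation*}
\dist(G(t_*),W_*)\le1/\|A_*^{-L}\|.
\end{equation*}
It follows that the first $L$ letters $u$ of $\sigma^n\tilde\bg$ satisfy \eqref{e:tube} with $y=A_*^{-L}\varphi_*(\sigma^n\bg)$.

Thus, within the neighborhood, each long prefix has at most $e^{\gamma'L}$ continuations of length $L$. There are therefore $O(e^{\gamma'n})$ prefixes of length $n$, and by \eqref{e:close} each confines $t$ to an interval of length $O(n^dp^{-n})$. \qed
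\end{proof}

\begin{proofmain}
We may assume that $h<\log p$. Choose $r_0$ with $r_0(\log p-h)\ge\log p$. Since $\chi\ge\log p$ for $t\in\mathcal T$, we have
\begin{equation}\label{e:r0}
(r+1)h-(r-1)\chi\le h\qquad\text{for }r\ge r_0.
\end{equation}
Let $k$ be given by Lemma \ref{l:comb}. Suppose that $t=1/q\in\mathcal T$ and $N_q(\Sigma)\ge k$. Then there are distinct series $f_1,\ldots,f_k$ with coefficients in $D$, and an integer $n_0$, such that
\begin{equation*}
f_1(t)=\cdots=f_k(t)\qquad\text{and}\qquad\sigma^{n_0}f_i\in\Sigma\quad\text{for all }i.
\end{equation*}
We will find $\cA,\Omega,J$ and $\bg$ satisfying (a)--(c) of Lemma \ref{l:bases} with $\gamma=h+\eps$. The data $(\cA,\Omega,n_0,J)$ will range over a countable set, so the theorem will follow. Put $c_i=f_i'(t)$.

\emph{First case: $c_i=c_j$ for some $i\ne j$.} Then $g=f_i-f_j$ has a zero of some finite order $d\ge2$ at $t$. Take $\cA=D-D$, $\Omega=\Sigma-\Sigma$ and $Jg=(g,g',\ldots,g^{(d-1)})$. The matrix $A(t)$ has a single Jordan block, and (a) and (b) hold with $W$ the last coordinate axis. The first coordinate vanishes on every invariant subspace $U\ne E$. Since $t$ is transcendental over $\K$, this gives $\eta(U)=0$. For $U=E$ we have $\eta(U)-\chi(d-1)\le2h-\chi\le h$. So (c) holds.

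\emph{Second case: the $c_i$ are distinct.} Evaluation at $t$ embeds $\K(z)$ in $\R$. Let $\cV\subseteq\K(z)^k$ be the common kernel of all linear forms $(b_1,\ldots,b_k)\in\K(z)^k$ with
\begin{equation*}
\sum b_i=0\qquad\text{and}\qquad\sum b_i(t)c_i=0.
\end{equation*}
It contains $(1,\ldots,1)$, and no two coordinates agree on it. If $\dim\cV\le r_0+1$, take $S$ and $i_0$ from Lemma \ref{l:comb}. Otherwise take $S=\{1,\ldots,k\}$ and $i_0=1$. Put $r=\dim\cV_S-1$ and $S^*=S\setminus\{i_0\}$.

Apply the map $(u_i)_{i\in S}\mapsto(u_i-u_{i_0})_{i\in S^*}$ to $D^S$, $\Sigma^S$, $(f_i)_{i\in S}$ and $\cV_S$, and call the images $\cA$, $\Omega$, $\bg$ and $V$. Then $\bg(t)=0$, $\mathbf c:=\bg'(t)\ne0$ and $\dim V=r$. The annihilator of $\cV_S$ consists of the above forms that are supported on $S$. Hence
\begin{equation}\label{e:annihilator}
V^\perp=\{\mathbf b\in\K(z)^{S^*}:\mathbf b(t)\cdot\mathbf c=0\}.
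\end{equation}
Let $R$ be a matrix over $\K[z]$, possibly empty, whose rows form a basis of $V^\perp$. Define
\begin{equation*}
J\mathbf u=\big(\mathbf u,(R\mathbf u)'\big),\qquad A(z)(y_1,y_2)=\big(zy_1,\ zy_2+R(z)y_1\big).
\end{equation*}
Since $\bg(t)=0$ and $R(t)\mathbf c=0$, condition (a) holds. The first component of $\ww$ is $\mathbf c$, and $(A-t)\ww=(0,R(t)\mathbf c)=0$, which gives (b).

To check (c), let $U\supseteq W$ be invariant. Let $\mathcal N$ be the $\K(z)$-span of the vectors $\pp\in\K[z]^{S^*}$ with $\varphi(\pp)\in U$, and choose a basis $\pp_1,\ldots,\pp_\rho$ of $\mathcal N$ among them. Two words with the same image modulo $U$ differ by an element of $\mathcal N$. An element of a coset of $\mathcal N$ is determined by $\rho$ suitable coordinates, and these involve $\rho+1$ words of $\Sigma$. Hence
\begin{equation}\label{e:trivial}
\eta(U)\le(\rho+1)h.
\end{equation}
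By the transcendence of $t$ the vectors $\pp_i(t)$ are linearly independent over $\R$, so $\dim U\ge\rho$. If $\dim U\ge\rho+1$, then \eqref{e:trivial} gives
\begin{equation*}
\eta(U)-\chi(\dim U-1)\le(\rho+1)h-\rho\chi\le h.
\end{equation*}

Suppose that $\dim U=\rho$. Then the $\varphi(\pp_i)$ span $U$, and the projection of $U$ to the first component is injective. Since $(A-t)\varphi(\pp_i)=(0,R(t)\pp_i(t))$ lies in $U$, it vanishes. Thus $R\pp_i=0$ and $\mathcal N\subseteq V$. Since $\ww\in U$, the vector $\mathbf c$ is a real combination of the $\pp_i(t)$, and \eqref{e:annihilator} gives $\mathcal N^\perp\subseteq V^\perp$. Therefore $\mathcal N=V$ and $\rho=r$.

If $\dim\cV>r_0+1$, then $r>r_0$, and (c) follows from \eqref{e:trivial} and \eqref{e:r0}. Otherwise Lemma \ref{l:comb} gives $\eta(U)\le rh+\eps$, and
\begin{equation*}
\eta(U)-\chi(\dim U-1)\le rh+\eps-(r-1)\chi\le h+\eps.
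\end{equation*}
So (c) holds in all cases. \qed
\end{proofmain}

\section{Proof of Theorems \ref{t:threshold}, \ref{t:binary} and \ref{t:sharp}}\label{s6}

\begin{proofthreshold}
A subshift of entropy less than $\log q$ is contained in a subshift of finite type of entropy less than $\log p$, for some rational $p\in(1,q)$. There are countably many such pairs, and for each of them Theorem \ref{t:main} excludes a null set of bases. This proves the first assertion.

The second holds for every $q$. Suppose that $N=N_q(\Sigma)$ is finite, and fix $n$. By compactness there is $\delta>0$ such that the sequences of $\Sigma$ with values in an interval of length $\delta$ have at most $N$ prefixes of length $n$. By induction, those with values in an interval of length $\delta q^{-jn}$ have at most $N^{j+1}$ prefixes of length $(j+1)n$. Hence $h(\Sigma)\le\log q+(\log N)/n$ for every $n$. \qed
\end{proofthreshold}

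Now let $D=\{0,1\}$ and $1<q<2$. For a word $u$ put $F_u(y)=(u0^\infty)_q+q^{-|u|}y$. We call $y\in I_q$ a \emph{remainder} of $x$ if $x=F_u(y)$ for some word $u$, possibly empty.

\begin{lemma}\label{l:hole}
Let $1/q$ be admissible and transcendental, and let $G\subset I_q$ be a non-empty open interval. If no sequence of a subshift $\Sigma$ has its value in $\bigcup_uF_u(G)$, then $h(\Sigma)<\log q$.
\end{lemma}

\begin{proof}
For each $n$ the intervals $F_u(I_q)$ with $|u|=n$ cover $I_q$. So every subinterval of $I_q$ contains an interval $F_u(G)$ of comparable length, and the values of $\Sigma$ form a set of upper box dimension $s<1$.

Apply Section \ref{s3} with $E=\R$, $A=1/q$, $v(a)=a$ and an ergodic measure $\nu$ on $\Sigma$. Lemma \ref{l:dimension} gives $\alpha\le s\chi$. Hence $\kappa(E)=h_\nu<\kappa+\chi$, and the system is reduced. By transcendence $X_n$ determines $a_{[0,n)}$, so Proposition \ref{p:overlaps} gives $\kappa=0$ and $h_\nu\le s\log q$. We conclude by the variational principle. \qed
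\end{proof}

\begin{proofbinary}
Let $\Sigma_q$ be the closure of the set of unique $q$-expansions; it is a subshift. The expansions of any number form a compact set, and each isolated point of this set ends in $\Sigma_q$.

(i) Let $q$ satisfy the conclusion of Theorem \ref{t:threshold}, with $1/q$ admissible and transcendental. Lemma \ref{l:hole} with $G=(1/q,1/(q^2-q))$ shows that $h(\Sigma_q)<\log q$. So $k(q):=N_q(\Sigma_q)$ is finite.

Suppose that $x$ has more than $k(q)$ expansions. At most $k(q)$ of them are isolated, so the others form a non-empty perfect set. Thus $x$ has a continuum of expansions.

The remainders of $x$ are dense in $I_q$. Otherwise they miss an open interval $G\subset I_q$, and hence all the open intervals $F_u(G)$. By Lemma \ref{l:hole} the subshift generated by the expansions of $x$ would have entropy less than $\log q$, and by Theorem \ref{t:threshold} these expansions would be finite in number.

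The intervals $F_u(I_q)$ with $|u|=n$ have total length $(2/q)^n|I_q|$. So there is an open interval $G_0\subset I_q$ all of whose points have more than $k(q)$ expansions. Given any word $w$, the number $x$ has a remainder in $F_w(G_0)$, that is, $x=F_{uw}(y)$ with $y\in G_0$. The same argument applies to $y$. Running through all words $w$, we construct a universal expansion of $x$.

(ii) The subshifts $\Sigma_q$ increase with $q$, and $h(\Sigma_q)/\log q=\dim_H\cU_q$ is a continuous function of $q$ \cite{KKL,AK}. A countably infinite compact set has infinitely many isolated points. Hence $N_{q'}(\Sigma_{q+\delta})=\infty$ for every $q'\in\cB_\infty\cap(q-\delta,q+\delta)$. By Theorem \ref{t:main} this set of bases has dimension at most $h(\Sigma_{q+\delta})/\log(q-\delta)$, and we let $\delta\to0$. \qed
\end{proofbinary}

\begin{proofsharp}
(i) Let $\Sigma$ consist of the sequences $b$ and $0^j(-1)b$, where $b\in\{0,3\}^\infty$ and $j\ge0$. Its entropy is $\log2$, so the upper bound follows from Theorem \ref{t:main}.

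If $b$ begins with $3$, there is a unique $q(b)\in[3,4]$ with $(b)_{q(b)}=1$. In this base all the sequences $0^j(-1)b$ are expansions of $0$. Given $\delta>0$, fix $m$ such that $q(b)\le3+\delta$ whenever $b$ begins with $30^m$. If two such sequences $b,b'$ first differ at the $n$th digit, then
\begin{equation*}
|(b')_{q(b)}-1|\ge\tfrac32(3+\delta)^{-n}.
\end{equation*}
The derivative of $q\mapsto(b')_q$ has modulus less than $1$ on $[3,4]$, so $|q(b)-q(b')|\ge(3+\delta)^{-n}$. By the mass distribution principle these bases form a set of dimension at least $\log2/\log(3+\delta)$.

(ii) Choose $m$ with $\frac12\log(2m+3)<s\log m$, and let $D=\{-2,\ldots,2m\}$. Given $k$ and $L>k$, let $\mathcal W$ be the set of words of length $L$ consisting of fewer than $k$ arbitrary digits followed by a palindrome. Let $\Sigma$ consist of the infinite concatenations of these words and their shifts. Since $\#\mathcal W\le k(2m+3)^{k+L/2}$, we have $h(\Sigma)<s\log m$ for large $L$.

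Let $q\in(m,m+1)$. Let $g=g_0g_1\cdots$ be the digit $-1$ followed by the greedy expansion of $1$, so that $(g)_q=0$. Cut $g$ into blocks of length $L$, and let $g^*$ be obtained by reversing each block. The $k$ digitwise sums
\begin{equation*}
g^*+0^jg,\qquad j=0,\ldots,k-1,
\end{equation*}
are distinct expansions of $(g^*)_q$ over $D$. For $j\le i<L$ and $b$ a multiple of $L$, the digit of the $j$th sum at position $b+i$ is $g_{b+L-1-i}+g_{b+i-j}$. This is unchanged when $i$ is replaced by $L-1+j-i$. So every block belongs to $\mathcal W$, and all $k$ sums lie in $\Sigma$. \qed
\end{proofsharp}

\section{Final remarks}\label{s7}

The integer $k$ in Theorem \ref{t:main} is computed in Lemma \ref{l:comb} from the numbers $\#\cL_L(\Sigma)$, but it is very large. The subshifts of Theorem \ref{t:sharp} (ii) were built for the purpose, and natural ones may behave better.

{\bf Question 1}. Can one take $k(q)\le1/(1-\dim_H\cU_q)$ in Theorem \ref{t:binary}?

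{\bf Question 2}. Can the integer $k$ in Corollary \ref{c:selfsimilar} be bounded in terms of $\log\#D/\log p$ alone?

Our proof relies on the fact that all the maps have the same contraction ratio, and it says nothing about a prescribed base.

{\bf Question 3}. Does Corollary \ref{c:selfsimilar} extend to almost every choice of unequal contraction ratios of similarity dimension less than one, when the maps have distinct fixed points?

{\bf Question 4}. Does $\cB_{\aleph_0}$ contain a rational number?

\end{document}
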